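# Radial Variations of Harmonic Sections, and Metrics of Cheeger-Gromoll Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benyounes, Loubeau and Wood found restrictions on the parameters $(p,q)$ for which a section $\sigma$ of a Riemannian vector bundle can be harmonic with respect to the generalized Cheeger-Gromoll metric $h_{p,q}$. We derive both of their main theorems by differentiating the energy along $(1+tf)\sigma$ for suitable functions $f$. No Euler-Lagrange equation, integration by parts or maximum principle is needed. The argument treats all values of $p$ at once, improves the original bounds on $q$, and settles the range $p<-4$ which those authors left open.

*Keywords:* $(p,q)$-harmonic section, Cheeger-Gromoll metric, radial variation, conformal vector field.

## 1. Introduction

The purpose of this note is to give a short proof of the two main theorems of [1]. Let $(M,g)$ be a connected Riemannian manifold without boundary, and let $\mathcal E\to M$ be a vector bundle with a fibre metric and a metric connection $\nabla$. The bundle is assumed oriented whenever its Euler class $\chi(\mathcal E)$ is mentioned. A section is *$(p,q)$-harmonic* if it is a critical point of the vertical energy of the metric $h_{p,q}$ on $\mathcal E$; the definitions are recalled in §2. We write $S\mathcal E(k)$ for the bundle of spheres of radius $k$.

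**Theorem A** [1]. *Let $\sigma$ be a section of constant length $k>0$.*

(a) *When $p\ne1+1/k^2$, $\sigma$ is $(p,q)$-harmonic if and only if it is parallel.*

(b) *When $p=1+1/k^2$, $\sigma$ is $(p,q)$-harmonic if and only if it is a harmonic section of $S\mathcal E(k)$.*

**Theorem B** [1]. *Let $M$ be compact, $\chi(\mathcal E)\ne0$, and let $\sigma$ be a section which is not identically zero. Given $p\in\mathbb R$, there is at most one $q\in\mathbb R$ for which $\sigma$ is $(p,q)$-harmonic. Such a $q$ satisfies:*

(a) *$q<-1-p$, if $-4\le p\le-1$;*

(b) *$q<0$, if $-1\le p\le1$;*

(c) *$q<0$, if $1<p\le2$ and $\|\sigma\|_\infty\le1/\sqrt{p-1}$;*

(d) *$q<1-p/2$, if $p\ge2$ and $\|\sigma\|_\infty\le1/\sqrt{p-1}$.*

Theorem B is the more substantial of the two. We review the earlier arguments closest to ours.

**(1) The Sasaki metric.** When $p=q=0$ and $M$ is compact, harmonic sections are parallel, as one sees from the variation $(1+t)\sigma$. This rigidity goes back to Nouhaud [6] and Ishihara [5].

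**(2) The original proof.** In [1] the Euler-Lagrange equation is derived, paired with $\sigma$, and integrated using a Weitzenböck identity and the Divergence Theorem. This leaves two terms with coefficients $p+q+1$ and $(p+4)q$. Controlling their signs produces the cases of Theorem B and the barrier at $p=-4$. Uniqueness of $q$ needs an additional argument when $p=-2$. The result is restated for vector fields and $p\ge-1$, without a new proof, in [2, Proposition 1.1].

**(3) Subharmonicity of the length.** For Kaluza-Klein metrics on $TM$, Benyounes, Loubeau and Todjihounde [3, §3] extract a second order equation for $|\sigma|^2$ from the tension field. They deduce that the length is constant under conditions on the metric which make $|\sigma|^2$ subharmonic.

**(4) Convex functions.** Gordon [4] showed that a harmonic map of a compact manifold is constant if a neighbourhood of its image carries a strictly convex function. We do not use this theorem, but its idea underlies one of our variations (Remark 4.2).

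Our method is to keep the argument (1) and give it a weight, so that the variation becomes $(1+tf)\sigma$. The two weights

$$f=(1+|\sigma|^2)^{p/2}\qquad\text{and}\qquad f=(1+q|\sigma|^2)^{-1/2}$$

each lead to the integral of a single non-negative term. They prove, respectively, the two parts of the following result, which contains Theorem B.

**Theorem C.** *Let $M$ be compact, and let $\sigma$ be a $(p,q)$-harmonic section of non-constant length.*

(i) *If $q'\ne q$ then $\sigma$ is not $(p,q')$-harmonic.*

(ii) *If $(p-1)\|\sigma\|_\infty^2\le1$ then $q\le-1/\|\sigma\|_\infty^2$.*

The hypothesis of (ii) is automatic when $p\le1$. Hence $q<0$ for all such $p$, which answers the question in [1, §1] of whether $q$ is restricted when $p<-4$. In cases (c) and (d) the bound improves to $q\le1-p$. The proofs rely on no earlier results.

## 2. The Vertical $(p,q)$-Energy Functional

Let $\pi$ be the bundle projection and $K\colon T\mathcal E\to\mathcal E$ the connection map, so that $K\circ d\sigma=\nabla\sigma$. The tensor $h_{p,q}$ of [1] is given, for $A\in T_e\mathcal E$, by:

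$$h_{p,q}(A,A)=|d\pi(A)|^2+(1+|e|^2)^{-p}\bigl(|KA|^2+q\langle KA,e\rangle^2\bigr).$$

For a smooth section $\sigma$ we abbreviate:

$$F=\tfrac12|\sigma|^2,\qquad w=\frac1{1+|\sigma|^2},\qquad Q=|\nabla\sigma|^2+q|\nabla F|^2.$$

Since the connection is metric, $dF(X)=\langle\nabla_X\sigma,\sigma\rangle$. The vertical part of $d\sigma$ therefore has squared norm $w^pQ$, and the *vertical energy* is:

$$E^v_{p,q}(\sigma)=\frac12\int_M w^pQ.\tag{2-1}$$

The same formula for $dF$ gives $|\nabla F|\le|\sigma|\,|\nabla\sigma|$ by Cauchy-Schwarz, whence Kato's inequality:

$$Q\ge\min\{1,\,1+q|\sigma|^2\}\,|\nabla\sigma|^2.\tag{2-2}$$

All variations are smooth and compactly supported; if $M$ is non-compact, the energy is taken over a relatively compact domain containing the support. The integrand of (2-1) is a smooth function of $\sigma$ and $\nabla\sigma$. So the derivative of $E^v_{p,q}(\sigma_t)$ at $t=0$ is a linear function of the variation field $\rho=\partial_t\sigma_t|_{t=0}$, which we denote by $\delta_{p,q}(\rho)$.

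**Definitions.** The section $\sigma$ is *$(p,q)$-harmonic* if $\delta_{p,q}(\rho)=0$ for all $\rho$. A section of constant length $k>0$ is a *harmonic section of $S\mathcal E(k)$* if it is critical for $\frac12\int_M|\nabla\sigma|^2$ under variations through sections of length $k$.

## 3. The Radial Variation Formula

Put:

$$C=1-pw|\sigma|^2=\frac{1-(p-1)|\sigma|^2}{1+|\sigma|^2}.\tag{3-1}$$

**Lemma 3.1.** *For every smooth compactly supported function $f$ on $M$:*

$$\delta_{p,q}(f\sigma)=\int_M w^p\Bigl(CfQ+\bigl\langle(1+q|\sigma|^2)\nabla f+qf\,\nabla F,\ \nabla F\bigr\rangle\Bigr).\tag{3-2}$$

*Proof.* Let $\sigma_t=(1+tf)\sigma$, and let $\partial_t$ denote the derivative at $t=0$. Then $\partial_t\nabla\sigma=f\nabla\sigma+df\otimes\sigma$ and $\partial_tF=2fF$. Therefore:

$$
\begin{aligned}
\tfrac12\,\partial_t\,w^p&=-pw^{p+1}|\sigma|^2f,\\
\tfrac12\,\partial_t|\nabla\sigma|^2&=f|\nabla\sigma|^2+\langle\nabla f,\nabla F\rangle,\\
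\tfrac12\,\partial_t|\nabla F|^2&=2f|\nabla F|^2+|\sigma|^2\langle\nabla f,\nabla F\rangle.
\end{aligned}
$$

The last two lines give:

$$\tfrac12\,\partial_tQ=fQ+\bigl\langle(1+q|\sigma|^2)\nabla f+qf\,\nabla F,\ \nabla F\bigr\rangle.$$

Now apply the product rule to (2-1). ∎

## 4. Main Theorems

*Proof of Theorem A.* Here $w$ and $C$ are constant and $\nabla F=0$. Write a variation field as $f\sigma+\tau$, with $\tau$ pointwise orthogonal to $\sigma$. In the direction $\tau$ we have $\partial_tF=0$, so only $|\nabla\sigma|^2$ changes to first order in (2-1). Together with (3-2) this gives:

$$w^{-p}\,\delta_{p,q}(f\sigma+\tau)=C\int_Mf|\nabla\sigma|^2+\int_M\langle\nabla\sigma,\nabla\tau\rangle.$$

The fields $\tau\perp\sigma$ are exactly the variation fields through sections of length $k$, each being realized by $k(\sigma+t\tau)/|\sigma+t\tau|$. So the last integral vanishes for all $\tau$ precisely when $\sigma$ is a harmonic section of $S\mathcal E(k)$; in particular it vanishes if $\sigma$ is parallel. Since $f$ and $\tau$ are independent, $\sigma$ is $(p,q)$-harmonic if and only if it is a harmonic section of $S\mathcal E(k)$ and $C\,\nabla\sigma=0$. Finally, $C=0$ if and only if $p=1+1/k^2$. ∎

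*Proof of Theorem C.* Since $M$ is connected and $|\sigma|$ is not constant, $\nabla F\not\equiv0$.

(i) Take $f=(1+|\sigma|^2)^{p/2}$. Then $\nabla f=pwf\,\nabla F$, so $|\sigma|^2\nabla f=(1-C)f\,\nabla F$. Formula (3-2) is affine in $q$, and $\delta_{p,q}(f\sigma)=0$. Hence:

$$
\begin{aligned}
\delta_{p,q'}(f\sigma)&=(q'-q)\int_Mw^p\Bigl((1+C)f|\nabla F|^2+|\sigma|^2\langle\nabla f,\nabla F\rangle\Bigr)\\
&=2(q'-q)\int_Mw^pf\,|\nabla F|^2\ \ne\ 0.
\end{aligned}
$$

(ii) Suppose that $q>-1/\|\sigma\|_\infty^2$. Then $1+q|\sigma|^2>0$ on $M$, and we may take $f=(1+q|\sigma|^2)^{-1/2}$. This function satisfies $(1+q|\sigma|^2)\nabla f+qf\,\nabla F=0$, so (3-2) reduces to:

$$0=\int_Mw^pf\,C\,Q.\tag{4-1}$$

We have $C\ge0$ by hypothesis and (3-1), and $Q\ge0$ by (2-2). Thus $CQ=0$ everywhere. At a point where $Q=0$, (2-2) gives $\nabla\sigma=0$. At a point where $C=0$, we have $p>1$ and $|\sigma|^2$ attains its upper bound $1/(p-1)$. In either event $\nabla F$ vanishes at that point, contradicting $\nabla F\not\equiv0$. ∎

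*Proof of Theorem B.* Since $\chi(\mathcal E)\ne0$, the section $\sigma$ has a zero, so its length is not constant. Uniqueness of $q$ is Theorem C(i). In all four cases $(p-1)\|\sigma\|_\infty^2\le1$, so Theorem C(ii) gives:

$$q\le-1/\|\sigma\|_\infty^2<0.$$

This proves (b) and (c), and also (a), where $-1-p\ge0$. In case (d) it gives $q\le1-p<1-p/2$. ∎

**Remark 4.1.** The integral identity (4-5) of [1] is the case $f=(1+|\sigma|^2)^{p+1}$ of (3-2). The thresholds $p=-4,-1,2$ in Theorem B come from that choice of weight.

**Remark 4.2.** The weight in (ii) has a geometric explanation, which the proof does not require. In polar coordinates $(r,\theta)$ on a fibre, where $r>0$ and $1+qr^2>0$, the metric $h_{p,q}$ is conformal to a cylinder:

$$\frac{r^2}{(1+r^2)^p}\,(ds^2+d\theta^2),\qquad ds=\frac{\sqrt{1+qr^2}}{r}\,dr.$$

Translation along the cylinder is generated by the conformal field $e\mapsto e/\sqrt{1+q|e|^2}$, whose value along $\sigma$ is our variation field. The $r$-derivative of the conformal factor has the sign of $C$. So where $C>0$ the flow stretches all vertical vectors, and the field is the fibrewise gradient of a strictly convex function. In this sense (4-1) is a version of Gordon's principle [4] for sections.

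## 5. Examples: Vector Fields on Spheres

Two families of examples from [1] illustrate the role of the hypotheses in Theorem C.

**Example 5.1.** Let $\xi$ be the unit Hopf field on $S^{2m+1}$ and let $p>1$. Then $\sigma=\xi/\sqrt{p-1}$ is $(p,q)$-harmonic for every $q$ [1, Example 4.2], and $(p-1)\|\sigma\|_\infty^2=1$. Thus both parts of Theorem C fail for sections of constant length.

**Example 5.2.** For $n\ge3$, a conformal gradient field $\sigma$ on $S^n$ with $\|\sigma\|_\infty^2=1/(n-2)$ is $(n+1,2-n)$-harmonic [1, Theorem 5.2]. Here:

$$q=3-p>1-p,\qquad(p-1)\|\sigma\|_\infty^2=\frac n{n-2}.$$

For $p>1$, Theorem C shows that $(p-1)\|\sigma\|_\infty^2\le1$ forces $q\le1-p$. Since $n/(n-2)\to1$, the constant $1$ in the hypothesis of this implication cannot be replaced by any larger constant independent of $M$ and $p$.
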